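\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cub}{\mathsf p}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Endpoint bounds for the strong circular maximal operator]
{Endpoint $L^p$--$L^q$ bounds for the strong circular maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all exponents for which the maximal operator $\M$ over centered axis-parallel ellipses with semiaxes in $[1,2]$ maps $L^p(\R^2)$ to $L^q(\R^2)$. It does so exactly when $(1/p,1/q)$ lies in the closed triangle with vertices $(0,0)$, $(2/7,1/7)$, $(1/3,1/3)$ and is not the last of these points. At that point even restricted weak type fails. For axis dilations of a translated circle we prove the same statement, with $(1/4,1/8)$ in place of $(2/7,1/7)$. This settles the endpoint questions left open by Lee--Lee--Lee--Oh, who treated the interiors of the two triangles.
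\end{abstract}
\maketitle

\section{Introduction}

For $c=(c_1,c_2)\in\R^2$ and $t,s>0$, consider the average
\[
 \A^c_{t,s}f(x)=\frac1{2\pi}\int_0^{2\pi}
 f\bigl(x_1-t(c_1+\cos\vartheta),\,x_2-s(c_2+\sin\vartheta)\bigr)\,d\vartheta .
\]

\subsection{The strong circular maximal operator}
Let $\I=[1,2]$ and
\[
 \M^cf(x)=\sup_{(t,s)\in\I^2}|\A^c_{t,s}f(x)|.
\]
The operator $\M=\M^0$ is the strong circular maximal operator.

Its restriction to $t=s$ is the local version of Bourgain's circular maximal operator~\cite{Bourgain}, whose $L^p$--$L^q$ bounds are fully known. They are described by the triangle with vertices $(0,0)$, $(2/5,1/5)$, $(1/2,1/2)$. The interior is due to Schlag~\cite{Schlag} (see also \cite{SS}), the two off-diagonal edges to Lee~\cite{Lee}, and strong type at $(2/5,1/5)$ to Lee--Zhao~\cite{LZ}. Seeger--Tao--Wright~\cite{STW} disproved restricted weak type at $(1/2,1/2)$.

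Boundedness of $\M$ on $L^p$ was proved for $p>4$ by Lee--Lee--Oh~\cite{LLO} and for $p>3$ by Chen--Guo--Yang~\cite{CGY}; see also \cite[Appendix A]{Nikodym}. Off the diagonal, the best previous result is that of Lee--Lee--Lee--Oh \cite[Theorems 1.1 and 1.3]{LLLO}. To state it, put
\[
 \Delta=\conv\bigl\{(0,0),(\tfrac27,\tfrac17),(\tfrac13,\tfrac13)\bigr\},\qquad
 \Delta^*=\conv\bigl\{(0,0),(\tfrac14,\tfrac18),(\tfrac13,\tfrac13)\bigr\}.
\]

\begin{theoremA}
The operator $\M$ maps $L^p$ to $L^q$ for $(1/p,1/q)$ in the interior of $\Delta$ and for $3<p=q\le\infty$. It can do so only if $(1/p,1/q)\in\Delta$ and $p>3$. For $c\ne0$, the same statements hold for $\M^c$ and $\Delta^*$.
\end{theoremA}

Three questions are posed in \cite{LLLO} for each of these operators. They concern strong and restricted weak type at the off-diagonal vertex, strong type on the two edges meeting there, and restricted weak type at $(1/3,1/3)$. We answer all of them.

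\subsection{The centered case}
Let $L^{p,r}$ denote the Lorentz space.

\begin{theorem}\label{thm:main}
Let $1\le p,q\le\infty$. Then $\M$ is bounded from $L^p(\R^2)$ to $L^q(\R^2)$ if and only if $(1/p,1/q)\in\Delta\setminus\{(1/3,1/3)\}$. Moreover,
\begin{equation}\label{eq:v5}
 \|\M f\|_7\lesssim\|f\|_{L^{7/2,7}}.
\end{equation}
\end{theorem}

Note that $L^{7/2}\subset L^{7/2,7}$. At this vertex, \cite[Theorem 1.2]{LLLO} gives an $L^{7/2}\to L^7$ bound for a single dyadic frequency $\lambda$, with a loss of $\lambda^\eps$.

\subsection{The translated case}

\begin{theorem}\label{thm:translated}
Let $c\ne0$ and $1\le p,q\le\infty$. Then $\M^c$ is bounded from $L^p(\R^2)$ to $L^q(\R^2)$ if and only if $(1/p,1/q)\in\Delta^*\setminus\{(1/3,1/3)\}$. Moreover,
\begin{equation}\label{eq:v6}
 \|\M^cf\|_8\lesssim_c\|f\|_{L^{4,8}}.
\end{equation}
\end{theorem}

The second Lorentz index cannot be increased in \eqref{eq:v5} or \eqref{eq:v6}. Indeed, let $E_\tau$ be the $\tau$-neighborhood of the unit circle, and add widely separated translates of $\tau^{-1/p}\one_{E_\tau}$ for $\tau=2^{-1},\dots,2^{-n}$. The sum has $L^{p,r}$ norm $O(n^{1/r})$, and its maximal function has $L^{2p}$ norm $\gtrsim n^{1/(2p)}$.

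At the excluded vertex we have the following, in both cases.

\begin{theorem}\label{thm:failure}
For no $c\in\R^2$ and no $1\le q\le\infty$ is $\M^c$ of restricted weak type $(3,q)$.
\end{theorem}

\subsection{Strategy of the proof}
The vertex estimates are saturated by thin neighborhoods of short arcs, for a two-parameter range of lengths and thicknesses. We must therefore sum over two scales without loss. The ellipses that run inside one such neighborhood form a \emph{box} in parameter space. We dominate each frequency piece of the operator by indicator functions of a controlled number of boxes. Boxes of different shapes turn out to be almost disjoint, and this allows the summation.

The boxes are counted in two ways. A bilinear $L^2$ argument gives a bound that is exactly critical. Decoupling gives a second bound, with a loss depending on the frequency. By grouping the curves into clusters, we replace this by a loss depending on the number of curves, which is harmless. The same clustering, applied to the incidence theorem of Pramanik--Yang--Zahl~\cite{PYZ}, leads to the edge ending at $(1/3,1/3)$.

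\subsection{Related results}
The outside results we use are Theorem A, the theorem of \cite{PYZ}, and decoupling for the cubic moment curve~\cite{BDG}. Several ideas also come from earlier work.

Our bilinear count is a discrete relative of \cite[Proposition 4.1]{LLLO}. Lemma~\ref{lem:broad} is a lossless variant of the broad--narrow inequalities in \cite{BG} and \cite[Lemma 3.4]{LLLO}. Section~\ref{sec:decoupling} proves a uniform version of the $L^{12}$ local smoothing estimates of \cite{LLO,CGY,Nikodym}. It uses linearization and induction on scales as in \cite{BHS}, a device of Pramanik--Seeger~\cite{PS}, and the observation of \cite{Nikodym} that one can decouple directly in the graph parametrization. Clustering is in the spirit of the $\eps$-removal arguments of \cite{Tao,HNS}. Christ~\cite{Christ} used almost disjointness of near extremizers to obtain strong type bounds. Lee--Zhao~\cite{LZ} summed over frequencies by expanding an integer power, as we do in Lemma~\ref{lem:sum}; their gain comes from bilinear cone restriction at different frequencies.

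\subsubsection*{Organization}
Section~\ref{sec:reduction} reduces Theorems~\ref{thm:main} and~\ref{thm:translated} to a vertex estimate and an edge estimate. Section~\ref{sec:vertex} derives the vertex estimate from two propositions on boxes, which are proved in Sections~\ref{sec:geometry}--\ref{sec:covering}. Section~\ref{sec:edge} contains the edge estimate, and Section~\ref{sec:failure} the proof of Theorem~\ref{thm:failure}.

\subsubsection*{Notation}
A dyadic number is an element of $2^{\Z}$, and $[\nu]=\max\{\nu,1/\nu\}$. For $\varphi$ on $\R$ and $f$ on $\R^2$, we put $\varphi_\lambda(y)=\lambda\varphi(\lambda y)$, and $\varphi*f$ denotes convolution in the second variable. Let $\chi=\one_{[-1,1]}$. Fix a real even Schwartz function $\psi$ with $\supp\widehat\psi\subset\{1/2\le|\xi|\le2\}$ and $\sum_{\lambda\in2^\Z}\widehat\psi(\xi/\lambda)^2=1$ for $\xi\ne0$, and put $P_\lambda f=\psi_\lambda*f$. Implicit constants may depend on $c$. Since the averages are positive operators, it suffices by monotone approximation to prove the main estimates for $f\in C_c^\infty$.

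\section{Reduction to estimates on a patch}\label{sec:reduction}

\subsection{Patches}
For $a=(a_1,a_2,t,s)\in\R^2\times\I^2$ let
\[
 \gamma_a(u)=a_2+s\sqrt{1-(u-a_1)^2/t^2},\qquad \Pi(a)=(a_1+c_1t,\,a_2+c_2s).
\]
The graph of $\gamma_a$ is the upper half of the ellipse used in $\A^c_{t,s}f(\Pi(a))$.

Fix a small dyadic $\delta_0\le2^{-6}$, depending only on $c$; it is chosen in Section~\ref{sec:edge}. A \emph{patch} consists of a closed dyadic cube $\Omega\subset\R^2\times\I^2$ of side $\delta_0$ and a dyadic interval $J$ of length $\delta_0$ which meets $[a_1,a_1+t/\sqrt2]$ for some $a\in\Omega$. Then $|u-a_1|\le4t/5$ for $a\in\Omega$ and $u$ in the concentric double $2J$. Define
\[
 Tf(a)=\int_{J\cap[a_1,\infty)}f(u,\gamma_a(u))\,du,\qquad a\in\Omega .
\]
We call the patch \emph{axial} if $c_1\ne0$ and $|u-a_1|\le\delta_0$ for some $u\in J$, $a\in\Omega$. Put
\[
 m=6\ \text{ for axial patches},\qquad m=5\ \text{ otherwise}.
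\]
Let $x\mapsto a(x)\in\Omega$ be a Borel map on $\Pi(\Omega)$ with $\Pi(a(x))=x$, and let $\mu(F)=|\{x:a(x)\in F\}|$. Thus $\mu(F)\le|\Pi(F)|$. All estimates below are uniform in the patch and in this selection.

\begin{proposition}[The vertex]\label{prop:vertex}
If $q=m+2$ and $p=q/2$, then $\|Tf\|_{L^q(\mu)}\lesssim\|f\|_{L^{p,q}}$.
\end{proposition}

\begin{proposition}[The edge]\label{prop:edge}
Suppose that $c=0$ or that the patch is axial. If $|f|\le\one_E$, $\alpha>0$, and $0<\theta\le1$, then
\[
 \mu\{|Tf|>\alpha\}\lesssim_\theta\alpha^{-3}|E|\,\bigl(\alpha^{1-m}|E|\bigr)^\theta .
\]
\end{proposition}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:translated}}
Theorem A gives necessity, the interior, and the diagonal. The edge $q=2p$ follows from the vertex by interpolation with $L^\infty$. It remains to prove \eqref{eq:v5}, \eqref{eq:v6}, and strong type on the open segment joining the relevant vertex to $(1/3,1/3)$.

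We first prove these bounds for $T$. Proposition~\ref{prop:edge} is a restricted weak type estimate at
\[
 \Bigl(\frac1p,\frac1q\Bigr)=\frac{(1+\theta,\,1)}{3+(m-1)\theta}.
\]
Along this segment $p$ and $q$ are strictly monotone and $p<q$, so the Marcinkiewicz theorem gives strong type for $0<\theta<1$. Together with Proposition~\ref{prop:vertex}, this handles the case $c=0$ and all axial patches.

If $c\ne0$ and the patch is not axial, then $T$ maps $L^{7/2}$ to $L^7(\mu)$. By real interpolation with $L^\infty$, it maps $L^{4,8}$ to $L^8(\mu)$. Also $|Tf(a(x))|\lesssim\M^c|f|(x)$, so $T$ is bounded for $3<p=q\le\infty$ by Theorem A. Hence $T$ is bounded in the interior of $\Delta$, which contains the open segment from $(1/4,1/8)$ to $(1/3,1/3)$.

To pass to $\M^c$, let $f\ge0$ and cut the circle into eight equal arcs. The symmetries of the square preserve $|c|$, and they reduce each arc to the graph of $\gamma_a$ over $[a_1,a_1+t/\sqrt2]$. There the angular measure is comparable to $du$. For each $\Omega$, this range is covered by boundedly many $J$. For each patch choose $a(x)$ to maximize $Tf$ on $\Omega\cap\Pi^{-1}(x)$, and sum the $q$-th powers of the resulting estimates. The patches involve $f$ only on boundedly overlapping discs. We conclude by the inequality
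\begin{equation}\label{eq:disjoint}
 \sum_i\|F\one_{X_i}\|_{L^{p,q}}^q\lesssim\|F\|_{L^{p,q}}^q\qquad(p\le q),
\end{equation}
and its obvious analogue for $L^p$. It holds for boundedly overlapping sets $X_i$ in any measure space, because $\|F\|_{L^{p,q}}^q\sim\int_0^\infty\alpha^{q-1}|\{|F|>\alpha\}|^{q/p}\,d\alpha$. \qed

\section{Box decomposition and proof of Proposition~\ref{prop:vertex}}\label{sec:vertex}

In this section $q=m+2$ and $p=q/2$.

\subsection{Boxes and the main estimates}
For an interval $I\subset2J$ let $d_I(a,a')=\sup_I|\gamma_a-\gamma_{a'}|$. For $I\subset J$, $a\in\Omega$, and $\tau>0$, we call
\[
 B(a,I,\tau)=\{a'\in\Omega:d_I(a,a')\le\tau\}
\]
a box of \emph{length} $|I|$, \emph{thickness} $\tau$, and \emph{capacity} $\tau^2|I|^{-m}$.

\begin{proposition}[Intersections of boxes]\label{prop:boxes}
If the boxes $B,B'$ have lengths $h\le h'$ and capacities at most $\kappa$, then
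\[
 \mu(B\cap B')\lesssim(h/h')^{1/2}\kappa .
\]
In particular, the measure of a box is at most a constant times its capacity.
\end{proposition}

\begin{proposition}[Covering by boxes]\label{prop:cover}
Let $|f|\le\one_E$, $|E|\le W$, and $\lambda>0$. Then
\[
 |TP_\lambda f|\lesssim\sum_{\delta\le\delta_0/4}\ \sum_{\beta\le C}\beta\delta\,\one_{U_{\delta,\beta}} .
\]
Here $\delta,\beta$ are dyadic, and $U_{\delta,\beta}$ is a union of at most
\[
 N(\beta,\nu)=C\beta^{-6}\nu^2[\nu]^{-1/26},\qquad \nu=\lambda W/\delta,
\]
boxes of length $\delta$ and thickness $1/\lambda$. The same holds with $P_\lambda^2$ in place of $P_\lambda$.
\end{proposition}

\subsection{A summation lemma}
Write $\kappa_{\lambda,\delta}=\lambda^{-2}\delta^{-m}$.

\begin{lemma}\label{lem:sum}
For each dyadic pair $\iota=(\lambda,\delta)$, let $\sigma_\iota\ge0$ and let $U_\iota$ be a union of at most $N$ boxes of length $\delta$ and thickness $1/\lambda$. Then, with $\eps=1/100$,
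\[
 \Big\|\sum_\iota\sigma_\iota\kappa_\iota^{-1/q}\one_{U_\iota}\Big\|_{L^q(\mu)}^q
 \lesssim N^{1+\eps}\sum_\iota\sigma_\iota^q .
\]
\end{lemma}

\begin{proof}
Identify $\iota$ with $(\log_2\kappa_\iota,\log_2\delta)\in\Z^2$. Given $\iota_1,\dots,\iota_q$, let $D_1$ and $D_2$ be the diameters of the sets of their first and second coordinates. Let $\bar\kappa$ be the geometric mean of the $\kappa_{\iota_k}$. Apply Proposition~\ref{prop:boxes} once to the index of least capacity, and once to the two indices of extreme lengths. This gives
\[
 \mu\Bigl(\bigcap_kU_{\iota_k}\Bigr)
 \lesssim\bar\kappa\min\bigl\{N2^{-D_1/q},\,N^22^{D_1-D_2/2}\bigr\}
 \le\bar\kappa N^{1+\eps}2^{-\eps(D_1+D_2)/2},
\]
where we took a geometric mean with weights $1-\eps$ and $\eps$. Now expand the $q$-th power and use $\prod_k\sigma_{\iota_k}\le\sum_k\sigma_{\iota_k}^q$. With one index fixed, the sum of $2^{-\eps(D_1+D_2)/2}$ over the other indices is bounded.
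\end{proof}

\subsection{Proof of Proposition~\ref{prop:vertex}}
The map $f\mapsto(P_\lambda f)_\lambda$ is bounded from $L^r(\R^2)$ to $L^r(\R^2\times2^\Z)$ for $r=2,\infty$. Since $p>2$, real interpolation and \eqref{eq:disjoint} give
\[
 \sum_\lambda\|P_\lambda f\|_{L^{p,q}}^q\lesssim\|f\|_{L^{p,q}}^q .
\]
Let $F^*$ be the decreasing rearrangement of $F=P_\lambda f$. Splitting $F$ according to the sets $\{F^*(W)<|F|\le F^*(W/2)\}$, with $W$ dyadic, we obtain
\[
 P_\lambda f=\sum_W\sigma_{\lambda,W}W^{-1/p}f_{\lambda,W},\qquad
 \sum_{\lambda,W}\sigma_{\lambda,W}^q\lesssim\|f\|_{L^{p,q}}^q .
\]
Here $\sigma_{\lambda,W}=W^{1/p}F^*(W/2)$, and $f_{\lambda,W}$ is bounded by one and vanishes off a set of measure at most $W$.

Write $f=\sum_\lambda P_\lambda(P_\lambda f)$ and apply Proposition~\ref{prop:cover} to each $f_{\lambda,W}$. If $W=\nu\delta/\lambda$, then $\delta W^{-1/p}=\nu^{-2/q}\kappa_{\lambda,\delta}^{-1/q}$. Hence
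\[
 |Tf|\lesssim\sum_{\beta\le C}\sum_{\nu}\beta\nu^{-2/q}
 \sum_{\lambda,\delta}\sigma_{\lambda,\nu\delta/\lambda}\,\kappa_{\lambda,\delta}^{-1/q}\,
 \one_{U^{\beta,\nu}_{\lambda,\delta}},
\]
where $U^{\beta,\nu}_{\lambda,\delta}$ is a union of at most $N(\beta,\nu)$ boxes of length $\delta$ and thickness $1/\lambda$. For fixed $\nu$, each coefficient $\sigma_{\lambda,W}$ occurs at most once in the inner sum. Lemma~\ref{lem:sum} yields
\[
 \|Tf\|_{L^q(\mu)}\lesssim\|f\|_{L^{p,q}}
 \sum_{\beta\le C}\beta^{1-6(1+\eps)/q}\sum_\nu\bigl(\nu^{2\eps}[\nu]^{-1/26}\bigr)^{1/q}.
\]
Both dyadic sums converge, as $q\ge7$ and $\eps=1/100$. \qed

\section{Geometry of axis-parallel ellipses}\label{sec:geometry}

\subsection{Differences of two graphs}

\begin{lemma}\label{lem:geometry}
Let $a,a'\in\Omega$ and $g=\gamma_a-\gamma_{a'}$. Let $I\subset2J$ have length $h$, let $u\in I$, and put $b=h+\dist(a_1,I)$. The following hold with constants independent of $c$ and $\delta_0$.

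\textup{(a)} We have $h^k|g^{(k)}(u)|\lesssim_kd_I(a,a')$ for all $k$, and
\[
 d_I(a,a')\sim\sum_{k\le2}h^k|g^{(k)}(u)|+bh^3|a_2-a_2'|.
\]
In particular, $d_I\sim d_{I^*}$ if $I\subset I^*\subset2J$ and $|I^*|\sim|I|$.

\textup{(b)} If $\dist(a_1,I)\ge h$, then $d_I(a,a')\sim\sum_{k\le3}h^k|g^{(k)}(u)|$.

\textup{(c)} Write $I=[u_1,u_2]$ and $\Sigma=\sum_{k=1,2}(|g(u_k)|+h|g'(u_k)|)$. Then
\[
 |u_1+u_2-2a_1|\,h^3|a_2-a_2'|\lesssim\Sigma .
\]
If $|u_1+u_2-2a_1|\gtrsim h$, then also $d_I(a,a')\lesssim\Sigma$.

\textup{(d)} We have
\[
 |a-a'|\lesssim\sum_{k\le2}|g^{(k)}(u)|+|a_2-a_2'|,\qquad
 |a_1-a_1'|\lesssim|g'(u)|+|\gamma_a'(u)|\,|a-a'|.
\]
\end{lemma}

\begin{proof}
The function $Q_a=(\gamma_a-a_2)^2$ is a quadratic polynomial. Put $\zeta=2(a_2-a_2')$ and $V=\gamma_a+\gamma_{a'}-2a_2'$. Then
\begin{equation}\label{eq:G}
 G:=Vg=Q_a-Q_{a'}+\zeta(\gamma_a-a_2)+\zeta^2/4,\qquad G'''=\zeta\gamma_a''' .
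\end{equation}
Since $V\ge1$ and $V$ has bounded derivatives of every order, we may replace $g$ by $G$ in (a)--(c). With $z=(u-a_1)/t$,
\[
 \gamma_a'''(u)=-\frac{3sz}{t^3(1-z^2)^{5/2}},\qquad
 \gamma_a^{(4)}(u)=-\frac{3s(1+4z^2)}{t^4(1-z^2)^{7/2}} .
\]
Thus $\gamma_a'''$ is odd about $a_1$. For $|z|\le4/5$ we have $|\gamma_a'''(u)|\sim|u-a_1|$ and $-\gamma_a^{(4)}\sim1$.

(a) On $I$, the function $G$ differs from its quadratic Taylor polynomial at $u$ by $O(|\zeta|bh^3)$. On one of the end quarters of $I$, the function $G'''$ has constant sign and size $|\zeta|b$. A third difference there gives $|\zeta|bh^3\lesssim\sup_I|G|$. The equivalence now follows from the equivalence of norms on quadratic polynomials. For $k\ge3$, \eqref{eq:G} gives $h^k|G^{(k)}(u)|\lesssim_k|\zeta|bh^3$.

(b) In this case $|G'''(u)|\sim|\zeta|b$, and (a) applies.

(c) Integration by parts gives
\[
 \zeta\int_I\gamma_a'''(u)(u-u_1)(u_2-u)\,du=h\bigl(G'(u_1)+G'(u_2)\bigr)-2\bigl(G(u_2)-G(u_1)\bigr).
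\]
Let $w=u_1+u_2-2a_1$. By oddness,
\[
 \gamma_a'''(u)+\gamma_a'''(u_1+u_2-u)=\gamma_a'''(u)-\gamma_a'''(u-w),
\]
and this has constant sign and size $|w|$. So the integral has size $|w|h^3$, which is the first claim. If $|w|\gtrsim h$, then $|w|\sim b$, whence $|\zeta|bh^3\lesssim\Sigma$. Taylor's formula at $u_1$, evaluated at $u_2$, then gives $h^2|G''(u_1)|\lesssim\Sigma$. Now use (a).

(d) We have $Q_a''=-2s^2/t^2$, $u-a_1=Q_a'(u)/Q_a''$, and $s^2=Q_a(u)-Q_a'(u)^2/(2Q_a'')$. So $(a_1,t,s)$ is a Lipschitz function of the $2$-jet of $Q_a$ at $u$, and \eqref{eq:G} gives the first bound. The second follows by comparing the identity $u-a_1=-(t/s)^2Q_a(u)^{1/2}\gamma_a'(u)$ with its analogue for $a'$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:boxes}}
Assume that the boxes have a common point $a^0$. After replacing $\kappa$ by $4\kappa$ and enlarging the boxes, we may suppose that
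\[
 B=B(a^0,I,\tau),\quad B'=B(a^0,I',\tau'),\quad \tau^2=\kappa h^m,\quad \tau'^2=\kappa h'^m .
\]
Put $b=h+\dist(a_1^0,I)$, $b'=h'+\dist(a_1^0,I')$, and $\rho=\tau/h^2$. Cut $B$ into pieces by restricting $a_2$ to consecutive intervals of length $\rho$. By Lemma~\ref{lem:geometry}(a) and (d), each piece has diameter $O(\min\{1,\rho\})$.

\subsubsection*{The case $m=6$}
The image of each piece under $\Pi$ has area $O(\rho^2)$, and $\rho=\kappa^{1/2}h$. On $B'$ we have $|a_2-a_2^0|\lesssim\tau'/h'^4=\kappa^{1/2}/h'$, by Lemma~\ref{lem:geometry}(a). So $O(1/(hh'))$ pieces meet $B'$, and $\mu(B\cap B')\lesssim\kappa h/h'$.

\subsubsection*{The case $m=5$}
Now $\rho^2=\kappa h$, and the image of each piece has area $O(b\rho^2)$. This is clear if $c_1\ne0$, since then $b\ge\delta_0$. If $c_1=0$, the first coordinate of $\Pi(a)$ is $a_1$. For $a\in B$ and $u\in I$ we have $|\gamma_a'(u)|\lesssim b+\tau/h$. By Lemma~\ref{lem:geometry}(d), the variation of $a_1$ on a piece is
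\[
 \lesssim\tau/h+(b+\tau/h)\min\{1,\rho\}\lesssim b\rho ,
\]
which gives the stated area.

It now suffices to show that
\begin{equation}\label{eq:range}
 |a_2-a_2^0|\lesssim\kappa^{1/2}b^{-1}h'^{-1/2}\qquad(a\in B\cap B'),
\end{equation}
for then $O(b^{-1}(hh')^{-1/2})$ pieces meet $B'$. If $b\le10b'$, this is Lemma~\ref{lem:geometry}(a) for $I'$. If $b>10b'$, take $u\in I$ and $u'\in I'$. Since $h\le h'\le b'$, we have $9b/10\le|u-a_1^0|\le b$ and $|u'-a_1^0|\le b/10$. Thus $|u-u'|\sim|u+u'-2a_1^0|\sim b$. Lemma~\ref{lem:geometry}(c), for the interval between $u$ and $u'$, gives
\[
 b^4|a_2-a_2^0|\lesssim b(\tau/h+\tau'/h')\lesssim b\kappa^{1/2}h'^{3/2}.
\]
As $h'\le b$, this implies \eqref{eq:range}. \qed

\section{Counting estimates for regular families}\label{sec:counting}

For functions on $[0,1]$, write $j^n_vH=(H(v),H'(v),\dots,H^{(n)}(v))$ and $\|H\|_{C^n}=\max_{k\le n}\|H^{(k)}\|_\infty$. Put
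\[
 \cR f(g)=\int_0^1f(v,g(v))\,dv .
\]
A finite set $S\subset C^{n+1}[0,1]$ is \emph{$n$-regular} if every difference $H$ of two distinct members satisfies
\begin{equation}\label{eq:regular}
 A^{-1}\le\|H\|_{C^{n+1}}\le A\min_v|j_v^nH| .
\end{equation}
The constant $A$ is fixed, and our estimates may depend on it. The second inequality in \eqref{eq:regular} implies
\begin{equation}\label{eq:sublevel}
 |\{v:|H(v)|\le M\}|\lesssim\bigl(M/\|H\|_{C^{n+1}}\bigr)^{1/n}.
\end{equation}
Indeed, $[0,1]$ splits into $O(1)$ intervals on each of which one derivative of order at most $n$ has size $\|H\|_{C^{n+1}}$, and the usual sublevel set estimate applies.

\begin{proposition}\label{prop:count}
Let $S=\{g_1,\dots,g_N\}$, and assume one of the following.

\textup{(a)} $S$ is $3$-regular and $(\varphi,r)=(\psi,12)$.

\textup{(b)} $S$ is $2$-regular, $\|g_i-g_k\|_{C^3}\ge|i-k|/A$, and $(\varphi,r)=(\chi,3)$.

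\noindent If $|f|\le\one_E$ and $|\cR(\varphi*f)(g)|\ge\beta>0$ for all $g\in S$, then for every $\eps>0$
\[
 N\lesssim_\eps(\beta^{-r}|E|)^{1+\eps}.
\]
\end{proposition}

This bound does not involve the diameter of $S$. We first prove, under the same hypotheses, that
\begin{equation}\label{eq:local}
 N\lesssim_\eps R^\eps\beta^{-r}|E|\qquad\text{if $R\ge1$ and $S$ has diameter at most $R$}.
\end{equation}
The diameter is taken in $C^4$ in case (a) and in $C^3$ in case (b).

\subsection{The incidence estimate}
We recall \cite[Theorem 1.7 and (1.9)]{PYZ}. Let $\mathcal F\subset C^2[0,1]$ be finite, with bounded diameter and doubling constant, and suppose that $\min_v|j^2_vH|\gtrsim\|H\|_{C^2}$ for all differences $H$. Suppose also that each ball of radius $\rho\ge\delta$ contains $O(\rho/\delta)$ members of $\mathcal F$. If $\delta$ is small in terms of $\eps$ and these bounds, then
\[
 \Big\|\sum_{g\in\mathcal F}\one_{\{|y-g(v)|\le\delta\}}\Big\|_{3/2}\le\delta^{-\eps}(\delta\,\#\mathcal F)^{2/3}.
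\]
In case (b), we may assume $R$ large and apply this to $\mathcal F=R^{-1}(S-g_1)$ with $\delta=1/R$. The doubling condition holds because $j_0^2$ is a bi-Lipschitz embedding of $\mathcal F$ into $\R^3$. Undoing the scaling and using H\"older's inequality, we get
\[
 \beta N\le\int_E\sum_{g\in S}\one_{\{|y-g(v)|\le1\}}\le|E|^{1/3}R^\eps N^{2/3}.
\]
This proves \eqref{eq:local} in case (b).

\subsection{A uniform local smoothing estimate}\label{sec:decoupling}
In case (a), \eqref{eq:local} follows from
\begin{equation}\label{eq:L12}
 \sum_{g\in S}|\cR(\psi*f)(g)|^{12}\lesssim_\eps R^\eps\|f\|_{12}^{12},
\end{equation}
which we now prove for all $f\in L^{12}([0,1]\times\R)$.

Let $K$ be a large integer, and let $L$ range over the partition of $[0,1]$ into $K$ equal intervals. We use \cite[Theorem 1.2]{BDG} in its neighborhood form, combined with H\"older's inequality. If $F_L$ has Fourier support in the $O(K^{-3})$-neighborhood of $\{(v,v^2,v^3):v\in L\}$, then
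\begin{equation}\label{eq:BDG}
 \Big\|\sum_LF_L\Big\|_{L^{12}(\R^3)}^{12}\lesssim_\eps K^{5+\eps}\sum_L\|F_L\|_{L^{12}(\R^3)}^{12}.
\end{equation}
Until $K$ is chosen, implicit constants do not depend on it.

Write $j_v=j_v^3$. For $z=(z_0,\dots,z_3)\in\R^4$, let $\cub_z$ be the cubic polynomial with $j_0\cub_z=z$. Call a measure $\omega$ with compact support $\mathcal G\subset C^4[0,1]$ \emph{$R$-admissible} if
\begin{enumerate}
\item[(i)] $\|H^{(4)}\|_\infty\le K^{-3}(1+|j_0H|)$ for every difference $H$ of members of $\mathcal G$;
\item[(ii)] $\omega\{g:j_0g\in Q\}\le1$ for every unit cube $Q\subset\R^4$;
\item[(iii)] $\|g'\|_{C^3}\le R$ for every $g\in\mathcal G$.
\end{enumerate}
Let $D(R)$ be the least constant such that
\[
 \int|\cR f|^{12}\,d\omega\le D(R)\|f\|_{12}^{12}
\]
whenever $\omega$ is $R$-admissible and the spectrum of $f$ in the second variable lies in an interval $\Xi\subset\{1/4\le|\xi|\le4\}$ of length $K^{-3}$. For such $f$,
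\[
 |f(v,g(v))|^{12}\lesssim\int|f(v,y)|^{12}(1+|y-g(v)|)^{-2}\,dy .
\]
By (ii) and (iii), $\omega\{g:|g(v)-y|\le1\}\lesssim R^4$ for $R\ge1$. Hence $D(R)\lesssim R^4$. We claim that
\begin{equation}\label{eq:recursion}
 D(R)\le C_\eps K^\eps D(R/K+CK^2).
\end{equation}

\subsubsection*{Linearization}
If $\|H\|_{C^3}\lesssim1$, extend $e^{i\xi H(v)}$ from $[0,1]\times[-5,5]$ to a $4\pi$-periodic function of $(v,\xi)$ with bounded $C^3$ norm. Expanding it in a Fourier series gives, for every $g$,
\begin{equation}\label{eq:stable}
 |\cR f(g+H)|^{12}\lesssim\sum_{k\in\Z^2}(1+|k|)^{-3}|\cR f_k(g)|^{12},
\end{equation}
where $f_k(v,y)=e^{ik_1v/2}f(v,y+k_2/2)$. Each $f_k$ has the same norm and the same vertical spectrum as $f$.

Partition $\R^4$ into cubes $Q$ of side $K^3$. For each $Q$ meeting $j_0(\mathcal G)$, choose $g_Q\in\mathcal G$ with $j_0g_Q\in Q$. If $g\in\mathcal G$, $j_0g\in Q$, and $|z-j_0(g-g_Q)|\le1$, then (i) gives $\|g-g_Q-\cub_z\|_{C^3}\lesssim1$. Apply \eqref{eq:stable}, average over these $z$, and use (ii). This yields
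\begin{equation}\label{eq:linearized}
 \int|\cR f|^{12}\,d\omega\lesssim\sup_k\sum_Q\int_{|z|\le3K^3}|\cR f_k(g_Q+\cub_z)|^{12}\,dz .
\end{equation}

\subsubsection*{Decoupling}
Let $f_{k,L}=f_k\one_{L\times\R}$. For fixed $z_0$, the function $\cR f_{k,L}(g_Q+\cub_z)$ of $(z_1,z_2,z_3)$ has Fourier support in
\[
 \{\xi(v,v^2/2,v^3/6):\xi\in\Xi,\ v\in L\}.
\]
Since $|\Xi|=K^{-3}$, we may apply \eqref{eq:BDG} after a bounded linear change of variables and multiplication by a Schwartz cutoff at scale $K^3$ with Fourier support in a ball of radius $K^{-3}$. Split the tails of the cutoff into cubes of side $K^3$, and integrate in $z_0$. The sum over $Q$ in \eqref{eq:linearized} is then at most
\begin{equation}\label{eq:decoupled}
 C_\eps K^{5+\eps}\sum_{l\in\Z^4}(1+|l|)^{-5}\sum_L\sum_Q
 \int_{[0,K^3]^4}|\cR f_{k,L}(g_Q+\cub_z+\cub_{K^3l})|^{12}\,dz .
\end{equation}

\subsubsection*{Rescaling}
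Fix $k$, $l$, and $L=[v_0,v_0+1/K]$, and write $g^L(v)=g(v_0+v/K)$. The function
\[
 \tilde f(v,y)=f_k\bigl(v_0+v/K,\,y+\cub^L_{K^3l}(v)\bigr)
\]
has vertical spectrum in $\Xi$, and $\|\tilde f\|_{12}^{12}=K\|f_{k,L}\|_{12}^{12}$. Let $\tilde\omega$ be the sum over $Q$ of the images of Lebesgue measure on $[0,K^3]^4$ under $z\mapsto(g_Q+\cub_z)^L$. The sum over $Q$ in \eqref{eq:decoupled} equals $K^{-12}\int|\cR\tilde f|^{12}\,d\tilde\omega$.

We check that $C^{-1}K^{-6}\tilde\omega$ is $(R/K+CK^2)$-admissible. Condition (iii) is immediate. Let $H=g_Q-g_{Q'}$ and $\tilde H=(H+\cub_z-\cub_{z'})^L$, with $z,z'\in[0,K^3]^4$. By (i) and Taylor's formula, $|j_0H|\lesssim1+|j_{v_0}H|$ when $K$ is large. Therefore
\begin{equation}\label{eq:jets}
 |j_0H|\lesssim K^3(1+|j_0\tilde H|).
\end{equation}
It follows that
\[
 \|\tilde H^{(4)}\|_\infty\le K^{-7}(1+|j_0H|)\lesssim K^{-4}(1+|j_0\tilde H|),
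\]
which gives (i) for large $K$. By \eqref{eq:jets}, only $O(1)$ cubes $Q$ contribute to a given unit cube of jets. Each contributes at most $K^6$, since $z\mapsto j_0\cub_z^L$ has determinant $K^{-6}$. This gives (ii).

The powers of $K$ multiply to $K^{5+\eps}K^{-12}K^6K=K^\eps$. Summing over $L$ and $l$ proves \eqref{eq:recursion}.

\subsubsection*{Conclusion}
Choose $K$ so large that $C_\eps\le K^\eps$ and that $R/K+CK^2\le RK^{-1/2}$ for $R\ge K^4$. Iterating \eqref{eq:recursion} until $R<K^4$ gives $D(R)\lesssim_\eps R^{4\eps}$.

To deduce \eqref{eq:L12}, subtract $g_1$ from all members of $S$ and shear $f$ accordingly. Split $\psi*f$ smoothly into $O(K^3)$ pieces with spectra in intervals $\Xi$. Split $[0,1]$ into $O_{A,K}(1)$ equal intervals of length $\ell\le(AK^3)^{-1}$, and rescale each to $[0,1]$. By \eqref{eq:regular}, the rescaled differences satisfy
\[
 \|H^{(4)}\|_\infty\le A\ell|j_0H|,\qquad |j_0H|\ge\ell^3A^{-2}.
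\]
So counting measure on the rescaled family, divided by a constant $C_{A,K}$, is $R$-admissible. This proves \eqref{eq:L12}.

\subsection{Proof of Proposition~\ref{prop:count}}
We may assume $N\ge1$, so that $\beta\lesssim\min\{1,|E|\}$. Choose $M\sim1/\beta$ with $\int_{|y|>M}|\varphi|\le\beta/4$. Let $R_0=C_0N^3\beta^{-4}$, with $C_0$ large. Join two members of $S$ when their distance is at most $R_0$, and let $S_i$ be the connected components of this graph. Each has diameter at most $NR_0$. Define
\[
 X_i=\bigcup_{g\in S_i}\{(v,y):|y-g(v)|\le M\},\qquad
 E_i=(E\cap X_i)\setminus\bigcup_{k\ne i}X_k .
\]
The sets $E_i$ are disjoint.

Let $g\in S_i$. By \eqref{eq:sublevel}, the set of $v$ such that $|g(v)-\tilde g(v)|\le2M$ for some $\tilde g\in S\setminus S_i$ has measure $O(N(M/R_0)^{1/3})$. For large $C_0$, this is at most $\beta/(4\|\varphi\|_1)$. For all other $v$, the functions $f$ and $f\one_{E_i}$ agree where $|y-g(v)|\le M$. Hence
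\[
 |\cR(\varphi*(f\one_{E_i}))(g)|\ge\beta/2\qquad(g\in S_i).
\]
Hypotheses (a) and (b) pass to subsets. We may therefore apply \eqref{eq:local} to each pair $S_i,E_i$ and sum, which gives
\[
 N\lesssim_\eps(N/\beta)^{4\eps}\beta^{-r}|E| .
\]
Since $\beta^{-1}\lesssim\beta^{-r}|E|$ and $\eps$ is arbitrary, the proposition follows. \qed

\section{Covering by boxes}\label{sec:covering}

\subsection{A pointwise inequality}
Write $I\sim I'$ if $I,I'$ are dyadic subintervals of $J$ of the same length $\delta$, with $I'$ to the right of $I$ at distance $\delta$ or $2\delta$. Each interval belongs to at most four such pairs.

\begin{lemma}\label{lem:broad}
For $\phi\in L^1(J)$,
\[
 \Big|\int_J\phi\Big|\le2\sum_{\delta\le\delta_0/4}M_\delta(\phi),\qquad
 M_\delta(\phi)=\max_{\substack{I\sim I'\\ |I|=\delta}}\min\Bigl\{\Big|\int_I\phi\Big|,\Big|\int_{I'}\phi\Big|\Bigr\}.
\]
\end{lemma}

\begin{proof}
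Let $L\subset J$ be a union of four consecutive dyadic intervals of length $\delta$. Those on which the integral of $\phi$ exceeds $M_\delta(\phi)$ in modulus are pairwise adjacent. So there is a union $L'$ of two adjacent ones with $|\int_L\phi|\le|\int_{L'}\phi|+2M_\delta(\phi)$. Now $L'$ is a union of four consecutive dyadic intervals of length $\delta/2$. Iterate, starting from $L=J$. The remaining integral tends to zero.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cover}}
This proof and Section~\ref{sec:counting} use only that $\psi$ is a real even Schwartz function with the stated Fourier support. They therefore apply to $P_\lambda^2$ as well.

Let $\phi_a(u)=\one_{[a_1,\infty)}(u)P_\lambda f(u,\gamma_a(u))$. Then $M_\delta(\phi_a)\lesssim\delta\min\{1,\nu\}$. By Lemma~\ref{lem:broad}, it suffices to cover $\{a:M_\delta(\phi_a)>\beta\delta\}$ by $N(\beta,\nu)$ boxes when $\beta\lesssim\min\{1,\nu\}$.

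Fix a pair $I\sim I'$ of length $\delta$, and let $\nu'=\lambda\delta^{-1}|E\cap((I\cup I')\times\R)|$. Let $F$ be the set of $a$ for which both $|\int_I\phi_a|$ and $|\int_{I'}\phi_a|$ exceed $\beta\delta$. We show that every finite $S\subset F$ which is $\lambda^{-1}$-separated for $d_{I'}$ satisfies
\begin{equation}\label{eq:two}
 \#S\lesssim\min\{\beta^{-18}\nu'^{3/2},\ \beta^{-5}\nu'^2\}.
\end{equation}
This is enough. For maximal $S$, the boxes $B(a,I',1/\lambda)$, $a\in S$, cover $F$. The numbers $\nu'$ sum to at most $4\nu$ over all pairs, so the total number of boxes obeys \eqref{eq:two} with $\nu$ in place of $\nu'$. For $\nu\ge1$, the geometric mean with weights $1/13$ and $12/13$ is $\beta^{-6}\nu^{2-1/26}$. For $\nu\le1$, we have $\beta^{-5}\nu^2\lesssim\beta^{-6}\nu^3$.

\subsubsection*{The linear count}
Write $I'=u_0+\delta[0,1]$, and rescale by setting
\[
 g_a(v)=\lambda\gamma_a(u_0+\delta v),\qquad
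 \tilde f(v,y)=(f\one_{(I\cup I')\times\R})(u_0+\delta v,y/\lambda).
\]
Then $|\tilde f|\le1$, and $\tilde f$ vanishes off a set of measure $\nu'$. Every $a\in F$ has $a_1<\sup I$, and so $\dist(a_1,I')\ge\delta$. By Lemma~\ref{lem:geometry}(a) and (b), the family $\{g_a:a\in S\}$ is $3$-regular. Proposition~\ref{prop:count}(a) with $\eps=1/2$ gives the first bound in \eqref{eq:two}. Regularity also shows that $j^3_0$ is bi-Lipschitz on this family, whence
\begin{equation}\label{eq:growth}
 \#\{a'\in S:\lambda d_{I'}(a,a')\le\rho\}\lesssim\rho^4\qquad(a\in S,\ \rho\ge1).
\end{equation}

\subsubsection*{The bilinear count}
Take an equally spaced grid of $O(1/\beta)$ points in $\overline I$, including the endpoints. Round $\max\{a_1,\inf I\}$ up to the next grid point. If the grid is fine enough, this change of the lower limit alters $\int_I\phi_a$ by at most $\beta\delta/2$. Thus there are a grid point $u_*$ and a set $S'\subset S$, with $\#S'\gtrsim\beta\,\#S$, such that every $a\in S'$ satisfies $a_1\le u_*$ and
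\[
 \Big|\int_{L_k}(\psi*\tilde f)(v,g_a(v))\,dv\Big|\ge\beta/2\qquad(k=1,2).
\]
Here $L_1$ is the rescaled interval $[u_*,\sup I]$, and $L_2=[0,1]$.

Choose real cutoffs $\eta_k$ with uniformly bounded derivatives, equal to one on $L_k$ and supported within distance $1/4$ of $L_k$. Put $\Phi_{a,k}(v,y)=\eta_k(v)\psi(g_a(v)-y)$. For distinct $a,a'\in S'$, let $H=g_a-g_{a'}$ and $\rho=\lambda d_{I'}(a,a')$. Then
\begin{equation}\label{eq:gram}
 \langle\Phi_{a,k},\Phi_{a',k}\rangle=\frac1{2\pi}\iint e^{i\xi H(v)}\eta_k(v)^2\widehat\psi(\xi)^2\,d\xi\,dv .
\end{equation}
If $v_k\in\supp\eta_k$ and $u_k=u_0+\delta v_k$, then $u_1\ge u_*-\delta/4$ and $u_2\ge u_*+3\delta/4$. Hence $u_1+u_2-2a_1\ge\delta/2$, while $u_2-u_1\sim\delta$. By Lemma~\ref{lem:geometry}(c) and (a),
\[
 |j^1_{v_1}H|+|j^1_{v_2}H|\gtrsim\rho .
\]
So for at least one $k$ we have $|H|+|H'|\gtrsim\rho$ on all of $\supp\eta_k$. All derivatives of $H$ are $O(\rho)$ there, by Lemma~\ref{lem:geometry}(a). For this $k$, integration by parts in $(v,\xi)$ shows that \eqref{eq:gram} is $O(\rho^{-5})$. For the other $k$ it is $O(1)$.

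By \eqref{eq:growth} and Schur's test, the Gram matrix of the functions $\Phi_{a,1}\otimes\Phi_{a,2}$, $a\in S'$, has norm $O(1)$. Consequently
\[
 \beta^4\,\#S'\lesssim\sum_{a\in S'}\prod_{k=1,2}|\langle\tilde f\one_{L_k\times\R},\Phi_{a,k}\rangle|^2
 \lesssim\|\tilde f\|_2^4\le\nu'^2 .
\]
This gives the second bound in \eqref{eq:two}. \qed

\section{Estimates on the edge}\label{sec:edge}

Throughout this section, $c=0$ or the patch is axial.

\subsection{Thickened ellipses}
Low frequencies are controlled by the following estimate, of the kind studied by Kolasa--Wolff~\cite{KW}. As in \cite{CGY,LLLO}, we prove it by fixing one output coordinate.

\begin{proposition}\label{prop:thick}
For $0<\theta\le1$ and $\alpha,\lambda>0$,
\[
 \mu\{T(\chi_\lambda*\one_E)>\alpha\}\lesssim_\theta\alpha^{-3}|E|\,Z^\theta,\qquad Z=\lambda|E|/\alpha .
\]
\end{proposition}

\begin{proof}
The set is empty unless $Z\ge1$. Fix a line $\ell$, horizontal if $c=0$ and vertical if the patch is axial. Since $\Pi(\Omega)$ has bounded diameter, it suffices to prove the same bound for the length of
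\[
 Y=\{x\in\ell\cap\Pi(\Omega):T(\chi_\lambda*\one_E)(a(x))>\alpha\}.
\]

\subsubsection*{The slice}
For $x,x'\in Y$ and $g=\gamma_{a(x)}-\gamma_{a(x')}$, we have
\begin{equation}\label{eq:slice}
 |x-x'|+\sup_J|g'''|\lesssim|a(x)-a(x')|\lesssim\inf_J(|g|+|g'|+|g''|),
\end{equation}
with constants independent of $\delta_0$ once $\delta_0$ is small. The first inequality is clear. If $c=0$, the second is Lemma~\ref{lem:geometry}(d), because $a_2$ is constant on the slice. For an axial patch, $a_1+c_1t$ is constant on the slice. At $u=a_1$, the differential of
\[
 a\mapsto\bigl(\gamma_a(u),\gamma_a'(u),\gamma_a''(u),a_1+c_1t\bigr)
\]
is $(da_2+ds,\ st^{-2}da_1,\ -d(st^{-2}),\ da_1+c_1dt)$. This is uniformly invertible, since $c_1\ne0$. On the patch, the differential is within $O(\delta_0)$ of one such matrix. For small $\delta_0$ the map is therefore bi-Lipschitz on $\Omega$ for each $u\in J$, and \eqref{eq:slice} follows.

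\subsubsection*{Choice of a scale}
Let $\eps=\theta/64$ and $\phi_x(u)=(\chi_\lambda*\one_E)(u,\gamma_{a(x)}(u))$. Since $0\le\phi_x\le2$, the terms with $\delta<\alpha/16$ in Lemma~\ref{lem:broad} contribute at most $\alpha/2$. Hence, if $C_\theta$ is large enough, $Y$ is covered by the sets
\[
 Y_\delta=\{x\in Y:M_\delta(\phi_x)\ge\beta\delta\},\qquad
 \rho=\alpha/\delta\le16,\quad\beta=C_\theta^{-1}\rho^{1+\eps}.
\]
Fix $\delta$, and take a maximal $(\lambda\delta^2)^{-1}$-separated subset of $Y_\delta$. It has $N\gtrsim\lambda\delta^2|Y_\delta|$ points. We claim that
\begin{equation}\label{eq:edgecount}
 N\lesssim_\theta\min\{(\beta^{-3}\nu)^{1+\eps},\ \beta^{-10/3}\nu^2\},\qquad\nu=\lambda|E|/\delta=\rho Z .
\end{equation}
Assign to each point a pair $I\sim I'$ realizing $M_\delta(\phi_x)$. As in Section~\ref{sec:covering}, we may restrict $E$ to $(I\cup I')\times\R$ and sum over pairs. So it suffices to prove \eqref{eq:edgecount} when all points have the same pair.

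\subsubsection*{The two counts}
List the points $x^1,\dots,x^N$ in order along $\ell$. Rescale as in Section~\ref{sec:covering}, so that $I,I'$ become unit intervals $L_1,L_2$, the set $E$ becomes a set $\tilde E$ of measure $\nu$, and $\gamma_{a(x^i)}$ becomes $g_i$. By \eqref{eq:slice} and Taylor's formula, on the convex hull of $L_1\cup L_2$ each difference $H=g_i-g_k$ satisfies
\[
 \|H'''\|_\infty\lesssim\delta_0\min_v|j^2_vH|,\qquad
 |i-k|\lesssim\min_v|j_v^2H|\sim\|H\|_{C^3}.
\]
Proposition~\ref{prop:count}(b) gives the first bound in \eqref{eq:edgecount}.

For the second bound, note that $H$ differs in $C^3$ from a quadratic polynomial by $O(\delta_0\|H\|_{C^3})$. A quadratic polynomial is controlled by its $1$-jets at two separated points. So, for small $\delta_0$, we have $|H|+|H'|\gtrsim\|H\|_{C^3}$ on all of $L_1$ or on all of $L_2$. Put
\[
 X_i=\prod_{l=1,2}\{(v,y)\in\tilde E:v\in L_l,\ |y-g_i(v)|\le1\}\subset\tilde E\times\tilde E .
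\]
Then $|X_i|\ge\beta^2$. By \eqref{eq:sublevel}, with $n=1$ on one interval and $n=2$ on the other, $|X_i\cap X_k|\lesssim|i-k|^{-3/2}$. Keep only the indices $i\equiv1$ modulo $D=\lceil C\beta^{-4/3}\rceil$. For large $C$, at least half of each remaining $X_i$ lies outside all the other remaining ones. Thus $\nu^2\ge\beta^2N/(2D)$, and \eqref{eq:edgecount} is proved.

\subsubsection*{Summation}
Substituting the values of $\beta$ and $\nu$ gives
\[
 \lambda\alpha^2|Y_\delta|\lesssim\rho^2N
 \lesssim_\theta\min\{\rho^{-8\eps}Z^{1+\eps},\ \rho^{1/2}Z^2\}\lesssim\rho^{\theta/8}Z^{1+\theta}.
\]
The last step uses the geometric mean with weights $1-\theta/2$ and $\theta/2$, and $Z\ge1$. Summing over dyadic $\delta\ge\alpha/16$, we obtain $|Y|\lesssim_\theta\alpha^{-3}|E|Z^\theta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:edge}}
Put $W=|E|$ and $\Gamma=\alpha^{1-m}W$. Proposition~\ref{prop:vertex} gives $\mu\{|Tf|>\alpha\}\lesssim\alpha^{-3}W\Gamma$, which suffices if $\Gamma\le1$. Otherwise, choose a dyadic $\lambda_0$ with $Z:=\lambda_0W/\alpha\sim\Gamma^{30}$, and write
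\[
 f=\varphi_{\lambda_0}*f+\sum_{\lambda>\lambda_0}P_\lambda^2f=f_{\rm low}+f_{\rm high},
\]
where $\varphi$ is a fixed Schwartz function.

Let $r=m+2-1/30$. By Propositions~\ref{prop:boxes} and~\ref{prop:cover}, with $\delta=\lambda W/\nu$,
\begin{align*}
 \|TP_\lambda^2f\|_{L^r(\mu)}
 &\lesssim\sum_{\beta,\delta}\beta\delta\bigl(N(\beta,\nu)\lambda^{-2}\delta^{-m}\bigr)^{1/r}\\
 &\lesssim\bigl(W^2(\lambda W)^{-1/30}\bigr)^{1/r}
 \sum_{\beta,\delta}\bigl(\beta^{r-6}\nu^{1/30}[\nu]^{-1/26}\bigr)^{1/r}.
\end{align*}
The last sum is bounded. Summing over $\lambda>\lambda_0$ and using Chebyshev's inequality, we get
\[
 \mu\{|Tf_{\rm high}|>\alpha/2\}\lesssim\alpha^{-m-2}W^2Z^{-1/30}\sim\alpha^{-3}W .
\]

The function $|\varphi|$ is dominated by a summable combination of translates of $\chi$. Proposition~\ref{prop:thick} with exponent $\theta/30$ is a bound in the normable space $L^{3+\theta/30,\infty}(\mu)$, and it is uniform under translations of $E$. Therefore
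\[
 \mu\{|Tf_{\rm low}|>\alpha/2\}\lesssim_\theta\alpha^{-3}WZ^{\theta/30}\sim\alpha^{-3}W\Gamma^\theta .
\]
This proves Proposition~\ref{prop:edge}, and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:translated}. \qed

\section{Failure of restricted weak type at $p=3$}\label{sec:failure}

We prove Theorem~\ref{thm:failure}. We start from the family of tangent ellipses in \cite[Sections 6 and 8.2]{LLLO} and compress it with a Besicovitch set, as was done for circles in \cite{STW}.

\subsubsection*{The tangent family}
By reflection, assume $c_1,c_2\le0$. Let $w(t,s)=(t^2,s^2)/\sqrt{t^2+s^2}$. For $P\in\R^2$, the ellipse with semiaxes $t,s$ and center $P-w(t,s)$ passes through $P$ with slope $-1$. Near $P$ it is a graph
\begin{equation}\label{eq:tangent}
 y=P_2-(u-P_1)-k(t,s)(u-P_1)^2+O(|u-P_1|^3),
\end{equation}
with $k$ smooth. It is the ellipse used in $\A^c_{t,s}f(P+X(t,s))$, where
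\[
 X(t,s)=(c_1t,c_2s)-w(t,s).
\]
At $t=s=3/2$ we have
\[
 DX=\begin{pmatrix}c_1&0\\0&c_2\end{pmatrix}-\frac1{2\sqrt2}\begin{pmatrix}3&-1\\-1&3\end{pmatrix},
\]
which is negative definite. So there is a disc $D$ such that $X$ has a Lipschitz inverse $X^{-1}:2D\to\I^2$.

\subsubsection*{The test sets}
By Besicovitch's construction, there is a compact null set $\mathcal K\subset\R^2$ which, for every $k$ in the bounded set $k(\I^2)$, contains a segment $\{(V,\,b(k)-kV):1\le V\le4\}$. The intercepts $b(k)$ are bounded. Let $\mathcal K_\rho$ be the open $\rho$-neighborhood of $\mathcal K$. For small $h>0$ and a large constant $C$, put
\[
 E_h=\{(hv,\,-hv+h^2y):1<v<2,\ (v^2,y)\in\mathcal K_{Ch}\}.
\]
Then $|E_h|\le h^3|\mathcal K_{Ch}|=o(h^3)$ as $h\to0$.

Given $x\in D$, let $k_0=k(X^{-1}(x))$, $P=(0,h^2b(k_0))$, and $(t,s)=X^{-1}(x-P)$. Then $k(t,s)=k_0+O(h^2)$. At $u=hv$ with $1<v<2$, the graph \eqref{eq:tangent} has height
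\[
 -hv+h^2\bigl(b(k_0)-k_0v^2+O(h)\bigr).
\]
Thus an arc of length comparable to $h$ of the ellipse used in $\A^c_{t,s}\one_{E_h}(x)$ lies in $E_h$. Hence $\M^c\one_{E_h}\gtrsim h$ on the fixed disc $D$, whereas $|E_h|^{1/3}=o(h)$. \qed

\end{document}
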